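# Meager subgroups may all be null: a proof by changing two digits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rosłanowski and Shelah proved that, after forcing over a model of CH with a product $\mathbb S_*(\kappa)$ of Silver-like forcings, every meager subgroup of $2^\omega$ or $\mathbb R$ is null. The same conclusion is known in the Cohen model. We give one short argument for both models: change two entries of the generic function in all possible ways. For Cohen forcing this takes half a page and needs no assumption on the ground model. For $\mathbb S_*(\kappa)$, compactness replaces all the finite combinatorics of the original proof, and we obtain the stronger rectangle principle of Friedman.

## 1. Introduction

Elements of $\kappa\times\omega$ are called *cells*, and $\{\alpha\}\times\omega$ is *row* $\alpha$. A *hole* of a partial function on $\kappa\times\omega$ is a cell outside its domain. We use two forcing notions, in both of which stronger conditions are larger functions.

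* Cohen forcing $\mathbb C(\kappa)$ consists of the finite partial functions from $\kappa\times\omega$ to $\omega$.
* $\mathbb S_*(\kappa)$ consists of the countable partial functions $p$ from $\kappa\times\omega$ to $\omega$ that satisfy $p(\alpha,m)\le m$ and have infinitely many holes in every row. This is the countable support product of [8], written as a single array.

The main theorem of Rosłanowski and Shelah is the following.

**Theorem 1** ([8, Theorem 4.1]). *Assume CH and $\kappa=\kappa^{\aleph_0}\ge\aleph_2$. Then $\mathbb S_*(\kappa)$ forces that $2^{\aleph_0}=\kappa$ and that every meager subgroup of $(2^\omega,+_2)$ or $(\mathbb R,+)$ is null.*

Call a closed set $F\subseteq 2^\omega\times2^\omega$ *thin* if it contains no product of two closed sets of positive measure. Friedman's rectangle principle says:

> **(R)** If $F_0\subseteq F_1\subseteq\cdots$ are thin closed sets and $A\times B\subseteq\bigcup_nF_n$, then $A$ or $B$ is null.

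Here $A$ and $B$ need not be measurable. By Steinhaus's theorem, (R) implies that meager subgroups are null (Lemma 3). We prove:

**Theorem 2.** *Let $\kappa\ge\aleph_2$.*

*(a) Over any ground model, $\mathbb C(\kappa)$ forces* (R).

*(b) Over a model of CH, $\mathbb S_*(\kappa)$ forces* (R).

### Previous proofs

The proof of Theorem 1 in [8] rests on a counting lemma for sums of binary blocks (Lemma 3.5 there, with three subsidiary claims). It then uses a fusion with prescribed growth rates and a pair of isomorphic names. The case of $\mathbb R$ requires a further analysis of carries.

The consistency statement itself is older. H. Friedman and, independently, Shelah showed that (R) holds after adding $\aleph_2$ Cohen reals to a model of CH. This result and its consequence for subgroups are recorded in unpublished notes of Burke; I rely on [4, 7] for this history. Pawlikowski [6] derived a related rectangle statement from a hypothesis true in the Cohen model. Poór [7], quoting Friedman's theorem, extended the subgroup result to all locally compact groups.

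The simplest complete proof I know of is that of Bartoszyński, Goldstern, Judah and Shelah [1, Theorem 1.2], which follows Burke. It shows that, in the Cohen model, $A+B\subseteq2^\omega$ can be meager only if $A$ or $B$ is null. For $A=B$ its steps are:

1. Represent all elements of $A$ by Borel functions, continuous on dense $G_\delta$ sets.
2. Use CH to classify these names up to isomorphism, and prove a reflection lemma giving an intermediate model over which every name has a disjoint copy.
3. Use Steinhaus's theorem in a density argument to cover $A$ by the closed null sets of that model.
4. Invoke the fact that a Cohen real makes the union of these sets null.

### What is new

We keep three ideas from these proofs: Steinhaus's theorem, the comparison of two names, and the choice of a point outside a generic null set attached to each row, as in [8].

The new step is to vary just two entries of the generic function. For this, the two names need not be isomorphic, and their supports may overlap. Each only has to ignore one row. The Cohen proof therefore uses no CH, reflection lemma, $\Delta$-system, continuous representation of names, or intermediate model. **Section 2 alone is a complete consistency proof for both groups.**

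Section 3 applies the same step to $\mathbb S_*(\kappa)$ and recovers Theorem 1 exactly as stated. It adds only compactness and the usual fusion and $\Delta$-system arguments. To my knowledge, the statement of Theorem 2(b) is also new. For completeness, Section 4 proves the other theorem of [8], that null non-meager subgroups exist in ZFC.

## 2. The consistency proof

Let $\mu$ be the usual measure on $2^\omega$, and define $e:2^\omega\to[0,1]$ by $e(z)=\sum_i z(i)2^{-i-1}$. This continuous surjection maps each cylinder onto an interval of the same measure, so it maps null sets to null sets. It carries $\mu$ to Lebesgue measure, so $e[K]$ has measure at least $\mu(K)$ for compact $K$.

*Steinhaus's theorem* states that if $K,L$ are compact sets of positive measure in $\mathbb R$ or in $2^\omega$, then $K+L$ has nonempty interior. (The convolution $1_K*1_L$ is continuous, has positive integral, and vanishes off $K+L$.) The following deduction is standard.

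**Lemma 3.** *Assume* (R). *In $\mathbb R$ and in $2^\omega$, the sum of two non-null sets is non-meager. In particular, every meager subgroup is null.*

*Proof.* Let $X,Y\subseteq\mathbb R$ be non-null. After shrinking and translating them, we may assume $X,Y\subseteq[0,1]$. Suppose $X+Y\subseteq\bigcup_nM_n$, where the $M_n$ are increasing, closed and nowhere dense. By Steinhaus's theorem, the closed sets
$$F_n=\{(a,b):e(a)+e(b)\in M_n\}$$
are thin. They cover the product of the non-null sets $e^{-1}[X]$ and $e^{-1}[Y]$, contradicting (R). For $2^\omega$, use the identity in place of $e$. Finally, a subgroup $H$ satisfies $H+H=H$. ∎

For each $n$, fix a list $\langle U^n_i:i<\omega\rangle$ of all clopen subsets of $2^\omega$ of measure at most $2^{-n}$. Clopen sets have finite codes, so the same lists serve in every forcing extension.

An *$n$-grid of size $m\le\omega$* in a set $F$ consists of points $x_i,y_i\in2^\omega$ $(i<m)$ such that
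$$x_i\notin U^n_i,\qquad y_j\notin U^n_j,\qquad (x_i,y_j)\in F\qquad\text{for all }i,j<m.$$

**Lemma 4.** *A thin closed set $F$ has no $n$-grid of size $\omega$.*

*Proof.* Given such a grid, let $K$ and $L$ be the closures of $\{x_i:i<\omega\}$ and $\{y_j:j<\omega\}$. Then $K\times L\subseteq F$, so one factor, say $K$, is null. Being compact and null, $K$ is contained in some $U^n_i$. But $x_i\in K\setminus U^n_i$. ∎

We code a sequence $\langle F_n\rangle$ of closed sets by the real
$$T=\{(n,s,t)\in\omega\times2^{<\omega}\times2^{<\omega}:F_n\cap([s]\times[t])\ne\emptyset\}.$$
For either forcing, $\dot c$ names the generic function $c=\bigcup G:\kappa\times\omega\to\omega$.

**Proof of Theorem 2(a).** Suppose $p$ forces that $\dot A,\dot B,\langle\dot F_n\rangle$ is a counterexample to (R). Let $\dot T$ name the code of $\langle\dot F_n\rangle$.

*Choose two rows.* For each $\alpha<\kappa$, the set
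$$N_\alpha=\{x: x\in U^n_{c(\alpha,n)}\text{ for infinitely many }n\}$$
is null by Borel–Cantelli. So there are names $\dot a_\alpha,\dot b_\alpha$ such that $p$ forces $\dot a_\alpha\in\dot A\setminus\dot N_\alpha$ and $\dot b_\alpha\in\dot B\setminus\dot N_\alpha$. By the countable chain condition, the values of $\dot a_\alpha,\dot b_\alpha,\dot T$ depend only on the rows of $c$ in some countable set $S_\alpha\subseteq\kappa$.

Pick $\beta\in\kappa\setminus(\omega_1\cup\bigcup_{\xi<\omega_1}S_\xi)$ and then $\alpha\in\omega_1\setminus S_\beta$. Thus
$$\alpha\ne\beta,\qquad\beta\notin S_\alpha,\qquad\alpha\notin S_\beta.\tag{1}$$

*Choose two holes.* The condition $p$ forces that, for all large $n$,
$$\dot a_\alpha\notin U^n_{\dot c(\alpha,n)},\qquad \dot b_\beta\notin U^n_{\dot c(\beta,n)},\qquad(\dot a_\alpha,\dot b_\beta)\in\dot F_n.\tag{2}$$
Take $r\supseteq p$ and $k$ such that $r$ forces (2) for all $n\ge k$. As $r$ is finite, we can fix $n\ge k$ such that $(\alpha,n)$ and $(\beta,n)$ are holes of $r$.

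*Change the two digits.* Let $G\ni r$ be generic and work in $V[G]$. For $i,j<\omega$, let $c_{ij}$ be $c$ with its entries at these two holes changed to $i$ and $j$, respectively. Permuting the possible values at the two cells gives a ground model automorphism of the forcing that fixes $r$. Hence $c_{ij}=\bigcup G_{ij}$ for a generic filter $G_{ij}\ni r$ with $V[G_{ij}]=V[G]$.

Evaluate the names by $G_{ij}$. By (1), the value of $\dot a_\alpha$ does not depend on $j$; call it $x_i$. The value of $\dot b_\beta$ does not depend on $i$; call it $y_j$. The value of $\dot T$ depends on neither, so $\dot F_n$ always evaluates to the same thin set $F_n$. Since $r\in G_{ij}$, (2) gives
$$x_i\notin U^n_i,\qquad y_j\notin U^n_j,\qquad(x_i,y_j)\in F_n$$
for all $i,j$. This contradicts Lemma 4. ∎

Together with Lemma 3, this proves that it is consistent that every meager subgroup of $2^\omega$ or $\mathbb R$ is null.

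## 3. The Rosłanowski–Shelah model

Two things change for $\mathbb S_*(\kappa)$. A cell has only finitely many possible values, so we need a finite form of Lemma 4. Also, conditions are infinite, so we must take care to keep two suitable holes.

**Lemma 5.** *For every thin closed $F$ and every $n$, there is $m<\omega$ such that $F$ has no $n$-grid of size $m$ or more.*

*Proof.* Let $Z_m$ be the set of sequences $\langle(x_i,y_i):i<\omega\rangle$ whose first $m$ terms form an $n$-grid in $F$. The $Z_m$ are decreasing closed subsets of the compact space $(2^\omega\times2^\omega)^\omega$. Their intersection is empty by Lemma 4, so one of them is empty. ∎

### Standard facts about the forcing

This subsection is the usual fusion theory for products of Sacks or Silver forcing (compare [3]), with proofs included.

A *filling* of a finite set $E$ of cells is a condition with domain $E$. If $E$ consists of holes of $p$, then the conditions $p\cup s$, for $s$ a filling of $E$, form a finite maximal antichain of extensions of $p$. Conditions of this form are the *finite extensions* of $p$.

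**Lemma 6 (fusion).** *Let $Q$ be either the set of all extensions of $p$ or the set of all finite extensions of $p$. For $l<\omega$, let $D_l$ be a set of conditions, closed under extension, such that each member of $Q$ has an extension in $Q\cap D_l$. Then there are a condition $q\supseteq p$ and finite sets $E_l$ of holes of $q$ such that $q\cup s\in D_l$ for every $l$ and every filling $s$ of $E_l$.*

*Proof.* We build $p=p_0\subseteq p_1\subseteq\cdots$ in $Q$ and finite sets $\emptyset=E_0\subseteq E_1\subseteq\cdots$, with $E_l$ consisting of holes of $p_l$.

At stage $l$, start with $r=p_l$. For each filling $s$ of $E_l$ in turn, extend $r\cup s$ to some $r'\in Q\cap D_l$ and replace $r$ by $r'\setminus s$. Let $p_{l+1}$ be the final $r$. Then $p_{l+1}\cup s\in D_l$ for every filling $s$ of $E_l$.

Form $E_{l+1}$ by adding a new hole of $p_{l+1}$ to $E_l$. By bookkeeping, arrange that each of the countably many rows meeting $\bigcup_l\operatorname{dom}p_l$ is used infinitely often. Then $q=\bigcup_lp_l$ has infinitely many holes in every row and is as required. ∎

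Let $\dot z$ name an $\omega$-sequence of ordinals. Say that $q$ *reads* $\dot z$ if for every $l$ there is a finite set $E_l$ of holes of $q$ such that $q\cup s$ decides $\dot z{\restriction}l$ for every filling $s$ of $E_l$.

In that case every $r\supseteq q$ also reads $\dot z$, using the sets $E_l\setminus\operatorname{dom}r$. Moreover, for generic filters containing $q$, the value of $\dot z$ depends only on the entries of $c$ in the countable set $\bigcup_lE_l$.

**Lemma 7.**

*(a) Every condition has an extension that reads $\dot z$.*

*(b) Suppose $q$ reads $\dot z$ and forces $\dot z\in\bigcup_kC_k$, where $\langle C_k\rangle$ is a ground model sequence of closed subsets of $\omega^\omega$. Then for some $k$, some finite extension of $q$ forces $\dot z\in C_k$.*

*Proof.* (a) Apply Lemma 6 to all extensions, with $D_l$ the set of conditions deciding $\dot z{\restriction}l$.

(b) Suppose not, and let $D_k$ be the set of conditions forcing $\dot z\notin C_k$. Let $r$ be a finite extension of $q$. For each $l$, there is a maximal antichain of extensions of $r$ that consists of finite extensions deciding $\dot z{\restriction}l$. If all these decided values, for all $l$, lay in the tree of $C_k$, then $r$ would force $\dot z\in C_k$. So $r$ has a finite extension in $D_k$.

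Lemma 6, applied to the finite extensions of $q$, now gives an extension of $q$ forcing $\dot z\notin C_k$ for every $k$. This is a contradiction. ∎

A condition that reads $\dot z$ allows only finitely many values for each $\dot z(l)$. So by (a), $\aleph_1$ is preserved, and every function in $\omega^\omega$ of the extension is bounded by a ground model function.

We also use the $\Delta$-system lemma [5, Theorem II.1.6]. Under CH, any family of $\aleph_2$ countable sets $S_\alpha\subseteq\kappa$ has a subfamily of size $\aleph_2$ whose pairwise intersections all equal one set $\Delta$. Suppose $q_\alpha$ are conditions with $\operatorname{dom}q_\alpha\subseteq S_\alpha\times\omega$. There are at most $\aleph_1$ possible restrictions to $\Delta\times\omega$, so we can also make the $q_\alpha$ in the subfamily have the same restriction. The union of any two of them is then a condition. In particular, under CH the forcing has the $\aleph_2$-chain condition and preserves all cardinals.

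### The two-digit argument again

**Proof of Theorem 2(b).** Suppose $p$ forces that $\dot A,\dot B,\langle\dot F_n\rangle$ is a counterexample to (R), and let $\dot T$ name the code of $\langle\dot F_n\rangle$. Apply Lemma 5 in the extension and use bounding. After extending $p$, we get a strictly increasing $h\in\omega^\omega\cap V$ such that, for every $n$,
$$p\Vdash\text{“}\dot F_n\text{ has no $n$-grid of size }h(n)+1\text{”}.\tag{3}$$

*Choose two rows.* Consider any row $\alpha$ disjoint from $\operatorname{dom}p$. By Borel–Cantelli, choose names such that $p$ forces that $\dot a_\alpha\in\dot A$, that $\dot b_\alpha\in\dot B$, and that both lie outside $U^n_{\dot c(\alpha,h(n))}$ for all large $n$.

Extend $p$ by putting $0$ in every cell $(\alpha,m)$ with $m\notin\operatorname{ran}h$. Extend further to a condition $q_\alpha$ that reads $\dot a_\alpha,\dot b_\alpha,\dot T$. Let $S_\alpha$ be a countable set containing $\alpha$, all rows meeting $\operatorname{dom}q_\alpha$, and all rows used in these readings.

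Pass to a $\Delta$-system of size $\aleph_2$ as above, and discard the indices in $\Delta$. By CH, two distinct remaining indices $\alpha,\beta$ satisfy $q_\alpha(\alpha,\cdot)=q_\beta(\beta,\cdot)$ as partial functions on $\omega$. Then (1) holds and $q=q_\alpha\cup q_\beta$ is a condition. Its rows $\alpha$ and $\beta$ have their holes at the same positions, all in $\operatorname{ran}h$. Hence
$$(\alpha,h(n))\text{ and }(\beta,h(n))\text{ are both holes of $q$ for infinitely many }n.\tag{4}$$

*Choose two holes.* The condition $q$ forces that, for all large $n$,
$$\dot a_\alpha\notin U^n_{\dot c(\alpha,h(n))},\qquad \dot b_\beta\notin U^n_{\dot c(\beta,h(n))},\qquad(\dot a_\alpha,\dot b_\beta)\in\dot F_n.\tag{5}$$
It also reads
$$\dot z=\big(\dot a_\alpha,\ \dot b_\beta,\ \dot T,\ \dot c(\alpha,\cdot),\ \dot c(\beta,\cdot)\big),$$
regarded as one element of $\omega^\omega$ by interleaving.

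For each $k$, the statement "(5) holds for all $n\ge k$" is a closed property of $\dot z$, coded in $V$. Indeed, the first two clauses of (5) are clopen, and the third says that $(n,\dot a_\alpha{\restriction}l,\dot b_\beta{\restriction}l)\in\dot T$ for all $l$. By Lemma 7(b), there are $k$ and a *finite* extension $r$ of $q$ that forces (5) for all $n\ge k$. By (4), we can fix $n\ge k$ such that $(\alpha,h(n))$ and $(\beta,h(n))$ are holes of $r$.

*Change the two digits.* Let $G\ni r$ be generic. For $i,j\le h(n)$, change the entries of $c$ at these two holes to $i$ and $j$. These values are permitted, so as in Section 2 we obtain generic filters $G_{ij}\ni r$ with $V[G_{ij}]=V[G]$.

Each $G_{ij}$ contains $q_\alpha$ and $q_\beta$. By (1), it evaluates $\dot a_\alpha$ to a point $x_i$ independent of $j$, evaluates $\dot b_\beta$ to a point $y_j$ independent of $i$, and evaluates $\dot F_n$ to a fixed set $F_n$. By (5), these points form an $n$-grid of size $h(n)+1$ in $F_n$. This contradicts (3). ∎

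**Proof of Theorem 1.** The assertion about subgroups follows from Theorem 2(b) and Lemma 3.

We have seen that cardinals are preserved. The rows of $c$ are distinct by genericity, so $2^{\aleph_0}\ge\kappa$ in the extension. By Lemma 7(a), each real of the extension is computed from $c$ by a ground model table, which lists finite sets $E_l$ of cells and a finite sequence of integers for each filling of each $E_l$. There are only $\kappa^{\aleph_0}=\kappa$ such tables, so $2^{\aleph_0}=\kappa$. ∎

## 4. Null non-meager subgroups

The ultrafilter idea below goes back to Talagrand [9], and $H_0$ is essentially the group of [8, Remark 2.4]. For $\mathbb R$, we avoid carries by using the distance $\|x\|$ from $x$ to the nearest integer.

**Theorem 8** ([8, Theorem 2.3]). *In ZFC, both $2^\omega$ and $\mathbb R$ have null non-meager subgroups.*

*Proof.* Let $\mathcal D$ be a nonprincipal ultrafilter on $\omega$, and let $I_k=[k^2,(k+1)^2)\cap\omega$. Put
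$$H_0=\big\{z\in2^\omega:\{k:z{\restriction}I_k\equiv0\}\in\mathcal D\big\},\qquad H_1=\big\{x\in\mathbb R:\lim_{k\to\mathcal D}2^k\|2^{k^2}x\|=0\big\}.$$
Both are subgroups, since $\mathcal D$ is a filter and $\|x-y\|\le\|x\|+\|y\|$.

A member of $H_0$ vanishes on infinitely many $I_k$, and the $k$-th of these events has measure $2^{-2k-1}$. A member of $H_1$ satisfies $\|2^{k^2}x\|<2^{-k}$ for infinitely many $k$, and the $k$-th of these events has measure at most $2^{1-k}$ in each unit interval. So both groups are null by Borel–Cantelli.

Let $M\subseteq2^\omega$ be meager. By the standard description of meager sets [2, Theorem 2.2.4], there are $w\in2^\omega$ and a partition of $\omega$ into consecutive finite intervals $J_i$ such that no member of $M$ agrees with $w$ on infinitely many $J_i$. This remains true for any interval partition each of whose intervals contains some $J_i$. We may therefore assume that each $J_i$ is a union of blocks $I_k$.

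For one of the two parities, $\mathcal D$-almost every block $I_k$ lies in an interval $J_i$ with $i$ of that parity. Let $z$ be $0$ on those intervals and agree with $w$ on the others. Then $z\in H_0\setminus M$. Thus $H_0$ is non-meager.

If $z{\restriction}I_k\equiv0$, then $\|2^{k^2}e(z)\|\le2^{-2k-1}$. Hence $H_0\subseteq e^{-1}[H_1]$. Preimages of meager sets under $e$ are meager, because $e$ is continuous and maps cylinders onto nondegenerate intervals. So $H_1$ is non-meager too. ∎

## References

1. T. Bartoszyński, M. Goldstern, H. Judah and S. Shelah, *All meager filters may be null*, Proc. Amer. Math. Soc. 117 (1993), 515–521. arXiv:math/9301206.
2. T. Bartoszyński and H. Judah, *Set Theory: On the Structure of the Real Line*, A K Peters, 1995.
3. J. E. Baumgartner, *Sacks forcing and the total failure of Martin's axiom*, Topology Appl. 19 (1985), 211–225.
4. Z. Kostana, *Non-meagre subgroups of reals disjoint with meagre sets*, arXiv:1801.04176.
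5. K. Kunen, *Set Theory: An Introduction to Independence Proofs*, North-Holland, 1980.
6. J. Pawlikowski, *On a rectangle inclusion problem*, Proc. Amer. Math. Soc. 123 (1995), 3189–3195.
7. M. Poór, *Answer to a question of Rosłanowski and Shelah*, J. Math. Log. 21 (2021), 2150022. arXiv:1610.00614.
8. A. Rosłanowski and S. Shelah, *Small–large subgroups of the reals*, Math. Slovaca 68 (2018), 473–484. arXiv:1605.02261.
9. M. Talagrand, *Compacts de fonctions mesurables et filtres non mesurables*, Studia Math. 67 (1980), 13–43.

Result numbers in [1] and [8] refer to the arXiv versions.
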